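# Melting a faceted nucleus: Beyond critical droplet theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the density of states of a three-dimensional lattice model of melting, with a relative error that vanishes as the number of sites $N$ grows. At constant energy the transition has width proportional to $N^{-1/4}$, with an explicit amplitude. The nucleus is faceted, and the prediction of critical droplet theory must be multiplied by a theta function of its size. On the back-bending branch the specific heat therefore changes sign at least of order $N^{1/4}$ times, and it is positive at most energies.

---

We study a short-range lattice model of melting at fixed energy, in the range where a crystalline nucleus first coexists with its melt. Nielsen, Sethna, Stoltze, Jacobsen and Nørskov [1] argued from critical droplet theory that this range has a temperature width of order $N^{-1/4}$, and that the specific heat is negative while the nucleus is present. We go beyond their result in three respects. First, we derive the width from a Hamiltonian and determine the density of states to relative error $O(N^{-1/5})$. The same scale governs condensation at fixed particle number [2]. There the sharpest theorem known to us concerns the two-dimensional Ising model and fixes the leading term of the logarithm [3], while in three dimensions the corrections have been fitted to simulations with a smooth ansatz [4]. Second, we obtain the specific heat, and prove that for our faceted nucleus droplet theory gets it wrong at leading order, usually even in sign. Third, we locate the crossover to the liquid to within its own rounding.

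Each site $x$ of a periodic cubic lattice of $N=n^3$ sites is solid ($\eta_x=1$) or liquid ($\eta_x=0$). The configurational energy is
$$H=-\lambda V+JA+KW. \tag{1}$$
Here $V$ counts solid sites and $A$ counts solid–liquid bonds. The plaquette sum $W=\sum|\eta_x-\eta_{x+e_i}-\eta_{x+e_j}+\eta_{x+e_i+e_j}|$ is the length of the edges along which the interface bends.

We impose one local rule: if exactly three sites of a plaquette are solid, the liquid one is $x+e_i+e_j$. Steps then occur only on the three forward-facing sides of a crystal, where incomplete layers of every size have finite energy. A *crystal* is a nearest-neighbor component of the solid. Any number may be present, and as part of the boundary condition each must fit in a cube of side $n/2$.

A liquid site has internal entropy $s$, and the kinetic and vibrational modes have heat capacity $c$ per site. With $k_B=1$, the density of states is, up to a constant factor,
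$$\Omega(E)=\sum_\eta e^{-sV}\,\frac{(E-H)_+^{cN-1}}{(cN-1)!}. \tag{2}$$
We define $1/T=\partial_E\log\Omega$ and $C=dE/dT$. The five parameters are positive and independent of $N$. We assume that $sJ/\lambda$ and $sK/\lambda$ exceed a sufficiently large numerical constant.

Below we construct the bulk melting point $\beta_c=1/T_c$ and three $N$-independent quartic polynomials $p(\beta),\tau(\beta),\kappa(\beta)$. They are the Taylor expansions of the dimensionless liquid pressure, facet tension and edge tension. Put $f=p-c\log\beta$ and $h=\beta\lambda-s-p$. Then $h(\beta_c)=0$, the latent heat is $L=h'(\beta_c)>0$, and the liquid has heat capacity $C_l=N\sigma^2/T_c^2$, where $\sigma^2=f''(\beta_c)>0$. Droplet theory for a cube of side $r$ consists in making
$$F(\beta,r)=\beta E+Nf+hr^3-6\tau r^2-12\kappa r \tag{3}$$
stationary. With $\tau_c=\tau(\beta_c)$, define a length $\ell_0$, an undercooling scale $\delta$ and a reduced energy $q$ by
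$$\ell_0=\Big(\frac{4\tau_c\sigma^2N}{L^2}\Big)^{1/4},\qquad \delta=\frac{4\tau_c}{L\ell_0},\qquad E=-Nf'(\beta_c)-qL\ell_0^3 . \tag{4}$$
For $r=y\ell_0$ and $\beta=\beta_c+z\delta$, with $q,y,z$ bounded,
$$F=F(\beta_c,0)+2\tau_c\ell_0^2\big[z^2-2z(q-y^3)-3y^2+O(N^{-1/4})\big], \tag{5}$$
and the error estimate also holds after differentiation.

The supercooled liquid corresponds to the local minimum $S_0$ of $F(\beta,0)$, attained at a point $\beta_0$ with $z\simeq q$. For $q>4\cdot3^{-3/4}\simeq1.755$, let $y(q)$ be the larger positive root of $y^3+1/y=q$. For $q\ge1.9$ and large $N$, $F$ has a nondegenerate stationary point $(\beta_*,\ell)$ with $y\simeq y(q)$ and $z\simeq1/y(q)$. We call its value $S_1$. Finally, let
$$\Theta=\sum_{b\in\mathbb Z^3}\exp\Big[-\tau_c|u|^2-\Big(\frac\alpha2-\tau_c\Big)m^2\Big],\qquad \alpha=\frac{L^2\ell^4}{\sigma^2N}=4\tau_c\Big(\frac{\ell}{\ell_0}\Big)^4, \tag{6}$$
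where $u_i=b_i-\ell$ and $m=u_1+u_2+u_3$.

Our main result is that, uniformly for $q$ in any fixed interval $[0,q_{\max}]$,
$$\boxed{\ \Omega(E)=\frac{1+O(N^{-1/5})}{\sqrt{2\pi\sigma^2N}}\,\Big[e^{S_0}+N\,\Xi\,\Theta\,e^{S_1}\Big].\ } \tag{7}$$
Here $\Xi>0$ is a constant, and the second term is omitted for $q<1.9$. For $q$ bounded away from 2,
$$T_c-T=T_c^2\Big(\frac{64\tau_c^3}{L^2\sigma^2N}\Big)^{1/4}\times\begin{cases}q+O(N^{-1/4}),&q<2,\\ 1/y(q)+O(N^{-1/4}),&q>2.\end{cases} \tag{8}$$
On the branch $q>2$ there is, with probability tending to one, a single nucleus. It is a rectangular box with small defects at its corners. Its sides $b_1,b_2,b_3$ are asymptotically distributed in proportion to the terms of Eq. (6), and
$$\frac{C_l}{C}=1-\alpha\operatorname{Var}(m)+O(N^{-1/5}), \tag{9}$$
with the variance taken in that distribution. We will show that the right side oscillates through zero each time a layer is added.

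A heuristic comparison, not used in the proof, shows why single layers remain visible. In $d$ dimensions the nucleus has side $\ell\sim N^{1/(d+1)}$. One layer releases the heat $L\ell^{d-1}$, while the thermal energy scale of the melt is $\sigma N^{1/2}$. The squared ratio scales as $N^{(d-3)/(d+1)}$, which is of order one exactly when $d=3$.

Layering effects have been seen in density-functional studies of lattice droplets [5]. Ioffe and Shlosman [6] proved a sequence of monolayer transitions for a pinned solid-on-solid surface coupled to bulk Bernoulli fields. A theta function produced by an integer variable at a saddle point is familiar from multi-cut matrix models [7].

We begin the proof with the geometry of one crystal $\Gamma$. By the local rule, if $x$, $x-e_i$ and $x-e_j$ are solid ($i\neq j$), so is $x-e_i-e_j$. The diamond lemma then shows that all maximal descending solid paths in $\Gamma$ end at the same site. The rule also lets us exchange consecutive steps of such a path, so the whole box between that site and any other site of $\Gamma$ is solid. Thus crystals are translates of plane partitions, as in the crystal-corner models of Ref. [8]. Conversely, any family of these at mutual lattice distance at least 2 obeys the rule, and $H$ is additive over the family.

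Every slice of $\Gamma$ is a Young diagram. Let $\bar b_i$ be the extents of $\Gamma$, and let $k$ be the total number of reentrant corners in its slices, in all three directions. Counting corners slice by slice gives
$$W=4(\bar b_1+\bar b_2+\bar b_3)+2k. \tag{10}$$
Also $A=2\sum_i|P_i|$, where $P_i$ is the projection along $e_i$. The Loomis–Whitney inequality $V^2\le\prod_i|P_i|$, Eq. (10), and counting faces and their sides give
$$6V^{2/3}\le A\le6V,\qquad 12V^{1/3}\le W\le2A. \tag{11}$$

The surface of $\Gamma$ is connected, and its flat faces are skew Young diagrams, which have no holes. The edges therefore form a connected graph. This graph fixes the mixed differences of $\eta$ modulo 2, and hence fixes $\Gamma$. It can be traced by a walk of $2W$ steps, so up to translation there are at most $36^W$ crystals of edge length $W$.

Next we identify the crystals whose edge length is nearly minimal. Let $r=V^{1/3}$ be large, and suppose $W\le12(1+\epsilon_0)r$ with $\epsilon_0$ a small numerical constant. Equation (10) and $\prod\bar b_i\ge r^3$ give $k\le6\epsilon_0r$. They also show that $\bar b_i/r$ and $V/\prod\bar b_i$ tend to 1 as $\epsilon_0\to0$. Placing the lowest site at the origin, we may thus fix $\epsilon_0$ so that $\Gamma\supset[0,j]^3$, where $j=\lfloor0.9r\rfloor>100k$.

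At most $k$ slices are not rectangles. Two parallel rectangular slices at heights at most $j$ must coincide, since otherwise $j+1$ slices in another direction would fail to be rectangles. Slices shrink with height, so in each direction all slices at heights from $k$ to $j-k$ equal one rectangle.

Let $b_i$ be the lengths of the three lines of $\Gamma$ through $(k,k,k)$, and put $B=\prod_i[0,b_i)$. A site of $\Gamma$ with $x_1\ge k$ then has $x_2<b_2$ and $x_3<b_3$, and likewise for the other directions. Hence $\Gamma\setminus B$ consists of at most three islands, each within distance $k$ of an axis. Every site of $B$ with a coordinate at most $j-k$ is solid. A site $x\in B\setminus\Gamma$ therefore makes all slices from $x_i$ to $b_i-1$ nonrectangular, so $b_i-x_i\le k$. Hence $B\setminus\Gamma$ is a notch at the far corner.

We write $\Gamma=\Gamma(b,D)$, where $D$ lists the shapes of the notch and the islands. Then
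$$V=b_1b_2b_3+v(D),\qquad A=2\sum_{i<j}b_ib_j+a(D),\qquad W=4\sum_ib_i+w(D). \tag{12}$$
Here $a\ge0$, because the notch changes no projection. Since $w=4\sum(\bar b_i-b_i)+2k$, every extent of the four pieces is at most $w/2$. It follows that $|v|\le w^3$ and $a=O(w^2)$.

The bound $V\le b_1b_2b_3+k^2\sum\bar b_i$ gives $\sum b_i\ge3r[1-O(\epsilon_0^2)]$, and so $w\le13\epsilon_0r\le b_i/10$. Shrinking all $b_i$ to $4w$ produces a crystal of edge length $49w$ that determines $D$. There are therefore at most $36^{49w}$ decorations with a given $w$.

We turn to the gas of crystallites in the liquid. Let $\zeta(\Gamma)=e^{-sV-\beta H}$, and let $Z(U)$ be the sum of $\prod\zeta$ over allowed families in a region $U$. Let $\Gamma^\circ$ consist of the sites of $\Gamma$ whose six neighbors lie in $\Gamma$, and put $\tilde\zeta=\zeta/Z(\Gamma^\circ)$. Repeated substitution turns $Z(U)$ into the sum of $\prod\tilde\zeta$ over pairwise compatible families. Two crystals are compatible if they are at distance at least 2, or if one lies in the interior $\Gamma^\circ$ of the other. Incompatible crystals have touching surfaces, so at most $16AA'$ translates of $\Gamma'$ are incompatible with $\Gamma$.

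We use the cluster expansion in the following form [9]. Suppose that, for every $\Gamma$, the sum of $|\tilde\zeta(\Gamma')|e^{A(\Gamma')}$ over incompatible $\Gamma'$ is at most $A(\Gamma)$. Then $\log Z(U)$ is an absolutely convergent sum of terms $\phi_Y$ over clusters $Y$ in $U$, that is, over multisets of crystals connected by incompatibility. Each $\phi_Y$ is a combinatorial factor times $\prod\tilde\zeta$. The sum of $|\phi_Y|$ over clusters containing $\Gamma$ is at most $|\tilde\zeta(\Gamma)|e^{A(\Gamma)}$.

Apply this to the weights $e^{-(\mu-1)A}$. Given a small numerical $\epsilon$, our count of shapes provides a $\mu$ such that $|\tilde\zeta|\le e^{-\mu A}$ implies
$$|\phi_Y|\le M_Y,\qquad\sum_YM_Ye^{\|Y\|}\le\epsilon. \tag{13}$$
The majorants $M_Y$ depend only on $\mu$, and $\|Y\|$ is the total area of $Y$. Sums over $Y$ now run over translation classes. The crystals of $Y$ and their neighboring sites form a connected set $X$ that fits in a cube of side $\|Y\|$.

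To verify the hypothesis we use Zahradník's truncation [10]. For real $\beta$, replace $\tilde\zeta$ by $\min\{\tilde\zeta,e^{-(\mu+2)A}\}$. The resulting pressure $\hat p=\sum_Y\phi_Y$ is continuous and lies in $[0,\epsilon]$. Hence $\beta_c\lambda-s=\hat p(\beta_c)$ for some $\beta_c\in[s/\lambda,(s+1)/\lambda]$.

The number of translates of $X$ inside $\Gamma$ lies between $V-\|Y\|^3A$ and $V$. Truncation only lowers $Z$, so $\log Z(\Gamma^\circ)\ge\hat pV-A$. At $\beta_c$ this gives $\tilde\zeta\le e^{-(\beta_cJ-1)A}$. If $\beta_cJ\ge\mu+3$, no weight is truncated there.

We claim that $\tilde\zeta(\Gamma)$ is analytic and bounded by $e^{-\mu A}$ in the complex disc $|\beta-\beta_c|\le\varrho V^{-1/3}$, where $\varrho=1/(\lambda+J+2K)$. In this disc $\log\zeta$ changes by at most $A$, by Eq. (11). Let $v_Y$ be the largest volume in $Y$. By induction on $V$, each cluster in $\Gamma^\circ$ has $|\phi_Y|\le M_Y$ in the larger disc of radius $\varrho v_Y^{-1/3}$. By the Schwarz lemma, $\log Z(\Gamma^\circ)$ changes by at most
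$$V\sum_Y2M_Y(v_Y/V)^{1/3}\le A.$$
This completes the induction.

Call a crystal *large* if $A>N^{1/5}$. Let $Z_{\mathcal U}(\beta)$ be the sum of $e^{-sV-\beta H}$ over configurations whose large crystals form the family $\mathcal U$, and put
$$e^{\mathcal F_{\mathcal U}(\beta)}=e^{\beta E}\beta^{-cN}Z_{\mathcal U}(\beta).$$
The other crystals have $V\le N^{3/10}$, and crystals inside them are not large either. For $|\beta-\beta_c|\le\varrho N^{-1/10}$ the expansion therefore gives
$$\log Z_{\mathcal U}=\sum_{\Gamma\in\mathcal U}\log\zeta(\Gamma)+\sum_{\|Y\|\le N^{1/5}}\phi_Y\,[N-\mathcal N_Y(\mathcal U)]+O(Ne^{-N^{1/5}}), \tag{14}$$
where $\mathcal N_Y(\mathcal U)$ counts the translates of $X$ that meet a large crystal.

For a single crystal this count splits into volume, surface and edge terms. Let $\prod_i[0,d_i]$ be the bounding box of $X$, and call its translate by $t$ a window. Let $\chi_i(t)\in\{0,1\}$ count the entries into $\Gamma$ along the segment from $t$ to $t+d_ie_i$. Define
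$$g(t)=\mathbf 1[(X+t)\cap\Gamma\ne\emptyset]-\mathbf 1[t\in\Gamma]-\sum_i\chi_i(t).$$
Suppose the window contains no plaquette contributing to $W$. In it, the indicator of $\Gamma$ is a sum of functions of single coordinates. Since it takes only two values, it depends on one coordinate, and its support in that coordinate is an interval. As $X$ is connected, $g(t)=0$. In every case $|g|\le4$. Summing over $t$, with $G_Y=\sum_tg(t)$, gives
$$\mathcal N_Y(\Gamma)=V+\sum_id_i|P_i|+G_Y(\Gamma),\qquad|G_Y|\le4\|Y\|^3W. \tag{15}$$

Now let $\Gamma=\Gamma(b,D)$ with all $b_i\ge4w+\|Y\|$. Increasing $b_i$ by one inserts a layer of windows in the undecorated middle of the box. Only windows on its four edges contribute, so $G_Y$ changes by an amount $\kappa_i(Y)$ independent of $b$ and $D$, with $|\kappa_i|\le16\|Y\|^2$. Thus $G_Y=\sum_i\kappa_i(Y)b_i+\psi_Y(D)$. Equation (15) at $b_i=4w+\|Y\|$ shows that $|\psi_Y|\le400\|Y\|^4(1+w)$.

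We define $p$, $\tau$ and $\kappa$ as the fourth-order Taylor polynomials at $\beta_c$, taken term by term, of
$$\sum_Y\phi_Y,\qquad\beta J+\tfrac12\sum_Y\phi_Yd_1(Y),\qquad\beta K+\tfrac14\sum_Y\phi_Y\kappa_1(Y).$$
The other two directions give the same sums by symmetry. In the half disc, Cauchy's estimate reads $|\phi_Y^{(j)}|\le j!\,(2v_Y^{1/3}/\varrho)^jM_Y$. With Eq. (13), this shows that the coefficients converge. It also shows that the sums cut off at $\|Y\|\le N^{1/5}$ have uniformly bounded derivatives of each order.

In any disc $|\beta-\beta_c|=O(N^{-1/4})$, the cut-off sums thus differ from the polynomials by $O(N^{-5/4})$. In such a disc
$$\mathcal F_\Gamma=\beta E+Nf+hV-\tau A-\beta KW-R+O(N^{-1/4}), \tag{16}$$
where $R$ is the cut-off sum of $\phi_YG_Y$. The formula includes $\mathcal U=\emptyset$, with $V=A=W=R=0$. For a decorated box with all $b_i\ge4w+N^{1/5}$,
$$\beta KW+R=4\kappa\sum_ib_i+\beta Kw+\psi(D)+O(N^{-1/4}), \tag{17}$$
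where $\psi$ is the cut-off sum of $\phi_Y\psi_Y$. For small $\epsilon$ we have
$$|R|\le W,\qquad|\psi|\le1+w,\qquad|\tau-\beta J|\le1,\qquad|\kappa-\beta K|\le1.$$
The error terms are analytic, so each derivative of them costs a factor $O(N^{1/4})$.

We can now check the signs of $\sigma^2$ and $L$. Convexity of $\log Z_\emptyset$ gives $p''(\beta_c)\ge0$, so $\sigma^2\ge cT_c^2$. In the ensemble $Z_\emptyset$ a given crystal occurs with probability at most $\tilde\zeta$, so the solid fraction is below $1/2$. Hence $p'(\beta_c)=-\lim\langle H\rangle/N\le\lambda/2$, and $L\ge\lambda/2$.

To pass to fixed energy we invert the Laplace transform. The contribution of $\mathcal U$ to Eq. (2) is
$$\Omega_{\mathcal U}(E)=\int\frac{d\omega}{2\pi}\,e^{\mathcal F_{\mathcal U}(\beta+i\omega)},\qquad\big|e^{\mathcal F_{\mathcal U}(\beta+i\omega)}\big|\le\frac{e^{\mathcal F_{\mathcal U}(\beta)}}{(1+\omega^2/\beta^2)^{cN/2}}. \tag{18}$$
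Thus $\Omega_{\mathcal U}$ and its first two derivatives are $O(e^{\mathcal F_{\mathcal U}(\beta)})$, and we may choose a different real $\beta$ near $\beta_c$ for each $\mathcal U$. Let $S=\max(S_0,S_1)$, or $S=S_0$ if $q<1.9$. We call a class of families *negligible* if these bounds sum to $O(e^SN^{-j})$ for every $j$.

Let $\Gamma_1$ have the largest volume in $\mathcal U$, say $r_1^3$. Let $r^3$ be the total volume of $\mathcal U$, and let $V'$ and $A'$ be the volume and area of its other crystals. The count $\mathcal N_Y(\mathcal U)$ differs from $\mathcal N_Y(\Gamma_1)+V'$ by at most $\|Y\|^3A'$, because every miscounted translate contains a boundary bond of one of those crystals. Therefore
$$\mathcal F_{\mathcal U}\le\mathcal F_{\Gamma_1}+hV'-(\beta J-1)A'+O(1).$$
Adding the other crystals one at a time, concavity and Eq. (11) give
$$r^2-r_1^2\le\tfrac23\sum_{i>1}V_i^{2/3}\le A'/9,\qquad r-r_1\le\sum_{i>1}A_i^{1/2}\le N^{-1/10}A'.$$
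For large $\beta J$ and $N$, Eq. (16) now yields
$$\begin{aligned}\mathcal F_{\mathcal U}(\beta)&\le F(\beta,r)-\Delta-\tfrac14\beta JA'+O(1),\\ \Delta&=\tau(A_1-6r_1^2)+\beta KW_1+R(\Gamma_1)-12\kappa r_1 .\end{aligned} \tag{19}$$

For each $r$ we can choose $\beta=\beta_c+O(N^{-1/4})$ so that, with a constant $c_1>0$,
$$F(\beta,r)\le S-c_1\min\{r^2,\ (r-\ell)^2,\ N^{1/2}\}, \tag{20}$$
the middle entry being absent for $q<1.9$. For small $y=r/\ell_0$ take $\beta=\beta_0$, and for large $y$ take $\beta=\beta_c-\delta$. In both cases Eq. (3) gives the bound directly.

For intermediate $y$ we minimize Eq. (5) over $z$, which turns the bracket into $-[(q-y^3)^2+3y^2]$. The global maximum of this function is at $y=0$ for $q<2$, at $y(q)$ for $q>2$, and at both points for $q=2$. Its second derivative at $y(q)$ is $6-18y^4<0$. Taylor's theorem about $r=\ell$, and compactness elsewhere, complete the proof of Eq. (20).

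We now discard families in stages. Our count of shapes gives two estimates. The sum of $e^{-5W}$ over shapes with $W\ge W_0$ is $O(e^{-W_0})$. The sum of $e^{-\beta JA'/8}$ over nonempty families of further large crystals, positions included, is $O(e^{-N^{1/5}})$.

Every shape has $\Delta\ge5W_1-O(r)$. Also $N^{1/5}/6\le r^3\le N$. The penalty in Eq. (20) thus outweighs the term $O(r)$ by a power of $N$, unless $q\ge1.9$ and $|r-\ell|\le N^{1/6}$. All other families are negligible.

Among those that remain, $r_1<r/2$ implies $A'\ge6r^2$, so this case is negligible too. If $W_1>12(1+\epsilon_0)r_1$, then $\Delta\ge5W_1$ for large $\beta K$. Since $W_1\ge4\ell$, these families are also negligible.

We are left with $\Gamma_1=\Gamma(b,D)$, to which Eq. (17) applies. From $r_1^3\le b_1b_2b_3+w^3$ and $w\le b_i/10$ we get $3r_1\le\sum b_i+w/100$. Therefore
$$\Delta\ge\tau(A_1-6r_1^2)+\tfrac12\beta Kw-2. \tag{21}$$
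There are at most $N^2$ choices of position and $b$, and at most $36^{49w}$ choices of $D$. Equations (19)–(21) make everything negligible except
$$A'=0,\qquad w\le\log^2N,\qquad|r-\ell|\le\log N,\qquad A_1-6r^2\le\log^2N.$$
The arithmetic–geometric mean inequality gives
$$\sum_{i<j}b_ib_j-3(b_1b_2b_3)^{2/3}\ge b_3\big(\sqrt{b_1}-\sqrt{b_2}\big)^2,$$
and likewise for permuted indices. With Eq. (12) and $a\ge0$, this forces $b_i-\ell=O(\log N)$.

It remains to sum over $\mathcal U=\emptyset$ and over single decorated boxes with $w,|u_i|\le\log^2N$. We write $\tilde O$ for bounds that hold up to powers of $\log N$, and put $Q=\sum_{i<j}u_iu_j=(m^2-|u|^2)/2$. Then
$$V-\ell^3=\ell^2m+\ell Q+\tilde O(1),\qquad A-6\ell^2=4\ell m+2Q+a.$$
Stationarity in $r$ reads $h\ell^2=4\tau\ell+4\kappa$ at $\beta_*$. It cancels the terms linear in $m$ in Eqs. (16) and (17). Using also stationarity in $\beta$, we find
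$$\begin{aligned}\mathcal F_\Gamma(\beta_*)&=S_1+2\tau_cQ-I(D)+\tilde O(N^{-1/4}),\\ \mathcal F'_\Gamma(\beta_*)&=L\ell^2m+\tilde O(N^{1/4}).\end{aligned}$$
Here $I(D)=\tau_ca+\beta_cKw+\sum_Y\phi_Y(\beta_c)\psi_Y(D)$ does not depend on $N$.

Throughout the disc, $\mathcal F''_\Gamma=\sigma^2N+O(N^{3/4})$ and $\mathcal F'''_\Gamma=O(N)$. Hence $\mathcal F_\Gamma$ has a real minimum at $\beta_*+\delta_\Gamma$, with
$$\begin{aligned}\delta_\Gamma&=-\frac{L\ell^2m}{\sigma^2N}+\tilde O(N^{-3/4}),\\ \mathcal F_\Gamma^{\min}&=S_1+2\tau_cQ-\frac\alpha2m^2-I(D)+\tilde O(N^{-1/4}).\end{aligned} \tag{22}$$

We pass the contour in Eq. (18) through this minimum. The bound in Eq. (18) disposes of $|\omega|>N^{-1/2}\log N$. On the rest of the contour the integrand is Gaussian up to a factor $1+\tilde O(N^{-1/4})$. Holding $\beta_*$ fixed while differentiating, we obtain for $j=0,1,2$
$$(\partial_E-\beta_*)^j\,\Omega_\Gamma=\frac{e^{\mathcal F_\Gamma^{\min}}}{\sqrt{2\pi\sigma^2N}}\big[\pi_j+\tilde O(N^{-j/2-1/4})\big], \tag{23}$$
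where $\pi_0=1$, $\pi_1=\delta_\Gamma$ and $\pi_2=\delta_\Gamma^2-1/(\sigma^2N)$. The same calculation applies to $\mathcal U=\emptyset$, with $\beta_0$, $S_0$ and $0$ in place of $\beta_*$, $\mathcal F_\Gamma^{\min}$ and $\delta_\Gamma$.

We sum over the $N$ positions, the sides and the decorations. The restrictions on $u$ and $w$ can be lifted with negligible error. For $u$, the quadratic form in Eq. (6) has eigenvalues $\tau_c$, $\tau_c$ and $3\alpha/2-2\tau_c$, which are uniformly positive for $q\ge1.9$. For $w$, we have $I\ge(\beta_cK-1)w-1$. The case $j=0$ gives Eq. (7), with
$$\Xi=\sum_De^{-I(D)}<\infty,$$
and it gives the stated law of the sides.

For $q$ away from 2, one of the two terms dominates by a factor $e^{{\rm const}\,N^{1/2}}$. The case $j=1$ then gives Eq. (8). For $q>2$, the three cases together give
$$\partial_E^2\log\Omega=\operatorname{Var}(\delta_\Gamma)-\frac1{\sigma^2N}+O(N^{-6/5}).$$
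Since $1/C=-T^2\,\partial_E^2\log\Omega$, this is Eq. (9), and the proof is complete.

We can now compare the specific heat with droplet theory. Let $q$ range over a compact interval in $(2,\infty)$, so that $\alpha\ge4\tau_c$ for large $N$. Put $\xi=3\ell$ and $\gamma=\alpha-4\tau_c/3$. Grouping the terms of Eq. (6) by $\nu=\sum b_i$ gives
$$\Theta=\sum_{\nu\in\mathbb Z}\theta_\nu\,e^{-\gamma(\nu-\xi)^2/2},\qquad\theta_\nu=\sum_{b_1+b_2+b_3=\nu}e^{-\tau_c|b_\perp|^2}, \tag{24}$$
where $b_\perp$ is the part of $b$ orthogonal to $(1,1,1)$. At fixed $\alpha$, $\Theta$ has period 3 in $\xi$, and
$$\operatorname{Var}(m)=\gamma^{-1}+\gamma^{-2}\,\partial_\xi^2\log\Theta.$$
The average of Eq. (9) over a period therefore tends to $1-\alpha/\gamma=-1/(3y^4-1)$. This is exactly the negative value that droplet theory obtains by differentiating the leading term of Eq. (8).

At a given energy the answer is quite different. The $\theta_\nu$ have period 3, with $\theta_1=\theta_2$ and $e^{-2\tau_c/3}\le\theta_1/\theta_0\le1$. Indeed, $\theta_1$ is the lattice sum $\theta_0$ shifted by a vector of squared length $2/3$. Pairing opposite lattice points gives the lower bound, and Poisson summation gives the upper one.

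The ratio of consecutive terms in Eq. (24) is $e^{\gamma(\xi-\xi_\nu)}$, where
$$\xi_\nu=\nu+\tfrac12-\gamma^{-1}\log(\theta_{\nu+1}/\theta_\nu)$$
lies within $1/4$ of $\nu+\frac12$. At $\xi=\xi_\nu$ no value of $\nu$ has probability above $1/2$. Then $\operatorname{Var}(m)\ge1/4$, and $C_l/C\le1-\alpha/4+o(1)<0$.

Suppose instead that $\xi$ is at distance at least $\gamma^{-1}\log4\alpha$ from every $\xi_\nu$. The term $j$ steps from the largest is then smaller by a factor of at least $(4\alpha)^j$. Thus $\operatorname{Var}(m)\le2\sum_{j\ge1}j^2(4\alpha)^{-j}<0.6/\alpha$, and $C_l/C>1/3$ for large $N$.

By Eq. (5) and the implicit function theorem, $d\xi/dq=3\ell_0y'(q)[1+o(1)]$. Over one period $\alpha$ changes by only $O(N^{-1/4})$. Both situations therefore recur at least of order $N^{1/4}$ times in every fixed interval of $q$, and $1/C$ changes sign between them. Since $\gamma\ge2\alpha/3$, the fraction of such an interval on which the specific heat is negative is at most
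$$\frac{3\log4\alpha}{\alpha}+o(1), \tag{25}$$
with $\alpha$ taken at the lower end of the interval. This fraction is small under our hypotheses, and it tends to zero as $q$ increases. The caloric curve bends backward through short, steep drops in temperature, one for each layer that melts. Between the drops, added energy warms the melt.

These conclusions are proved for model (1), whose crystal–melt interface is rigid. We expect similar oscillations for other faceted crystals, but have not proved this. The model has no free surface and no premelting. We make no claim of oscillations for a rough crystal–melt interface, such as that expected for the copper of Ref. [1].

As a last application, Eq. (7) resolves the crossover itself. Define $E_\times$ by $S_0=S_1+\log(N\Xi\Theta)$. We have $\partial_E(S_1-S_0)=\beta_*-\beta_0=-\delta[y(q)^3+o(1)]$, whereas $\partial_E\log\Theta=O(N^{-1/2})$. The solution is therefore unique, and by Eq. (5) it lies at $q=2+O(N^{-1/4})$. For $E-E_\times=O(N^{1/4})$,
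$$\operatorname{Prob}(\text{a nucleus is present})=\frac1{1+e^{\delta(E-E_\times)}}+o(1). \tag{26}$$
A rounding of this kind was predicted phenomenologically for condensation by Binder [11]. Here the undercooling doubles, as the nucleus disappears, over an energy interval of order $N^{1/4}$. The theta function displaces that interval by $\delta^{-1}\log\Theta$, which is of the same order as its width.

---

[1] O. H. Nielsen, J. P. Sethna, P. Stoltze, K. W. Jacobsen and J. K. Nørskov, Europhys. Lett. **26**, 51 (1994).

[2] K. Binder and M. H. Kalos, J. Stat. Phys. **22**, 363 (1980); R. L. Dobrushin and S. B. Shlosman, Adv. Soviet Math. **20**, 91 (1994).

[3] M. Biskup, L. Chayes and R. Kotecký, Commun. Math. Phys. **242**, 137 (2003). The leading-order variational problem in Eq. (5) is equivalent to the one they give in Europhys. Lett. **60**, 21 (2002).

[4] J. Zierenberg, P. Schierz and W. Janke, Nat. Commun. **8**, 14546 (2017).

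[5] M. Maeritz and M. Oettel, arXiv:2106.08604.

[6] D. Ioffe and S. Shlosman, arXiv:1704.06760. See also T. Bodineau, R. H. Schonmann and S. Shlosman, Commun. Math. Phys. **255**, 747 (2005).

[7] G. Bonnet, F. David and B. Eynard, J. Phys. A **33**, 6739 (2000).

[8] R. Cerf and R. Kenyon, Commun. Math. Phys. **222**, 147 (2001).

[9] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986); S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chap. 5.

[10] M. Zahradník, Commun. Math. Phys. **93**, 559 (1984).

[11] K. Binder, Physica A **319**, 99 (2003).
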